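\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,comma]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\runin}[1]{\medskip\noindent\textit{#1.}\ }

\title{\textbf{Resetting in Intergenerational Insurance:\\
A Short Proof and the Exact Condition for Convergence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent When does optimal risk sharing between generations forget its past? \citet{LRW} state that, if each generation is free to opt out, the optimal arrangement is history dependent, resets periodically, and converges strongly to a unique invariant distribution. This paper gives a short, self-contained proof using one concave function of one variable and one multiplier. The proof also shows that the statement needs a qualification. It holds if and only if the initial promise is below its maximum and an explicit constant $\Gamma$ is negative. The original assumptions allow $\Gamma\geq0$, and in that case the economy tends to its debt limit.

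\medskip
\noindent\textbf{JEL CODES}: C61; D64; E21; H55.
\end{abstract}

\section{Introduction}

Pensions and public debt allow the cost of a bad shock to be shared with people who are not yet born. Those people cannot be made to pay, so each generation that contributes must be offered a large enough claim on the next. It then matters whether such claims are eventually wound down or keep accumulating.

\citet{LRW}, hereafter LRW, study this question in a stochastic overlapping generations economy. Their central result (their Proposition~5) says that the endowment state and the promise to the old converge strongly to a unique invariant distribution. The distribution is carried by a countable set with more points than there are endowment states, so history matters in the long run even though the promise is repeatedly reset. Their proof constructs one value function for each of the $I$ endowment states by iterating from the first best. It obtains differentiability from a constraint qualification for a program with $2I+3$ constraints, and then compares multipliers across states.

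In this paper, we give a proof that needs none of these steps. We describe the economy by the utility that the young give up. In this variable, the planner has a single value function and, apart from fixed bounds, a single constraint. One chain of inequalities shows that the multiplier on this constraint is multiplied each period by a ratio of marginal utilities and truncated below at one (Lemma~\ref{lem:update}). Resetting and history dependence each follow in a few lines (Lemma~\ref{lem:policy}). A power of the multiplier is a Lyapunov function, which gives convergence (Proposition~\ref{prop:conv}).

We cannot prove the result exactly as printed, because it fails in two cases. First, the largest feasible promise is absorbing, so it must be excluded as a starting point. Second, near this promise the logarithm of the multiplier behaves like a random walk whose drift $\Gamma$ can be computed from the primitives. If $\Gamma\geq0$, promises tend to their maximum (Proposition~\ref{prop:div}), and Example~\ref{ex} shows that this can happen under all of LRW's assumptions. We prove the result in every other case, with a geometric rate, and we show that the ergodic set is always infinite. The condition $\Gamma<0$ holds whenever the first-best debt does not exceed the debt limit, which covers the setting of LRW's asset pricing results and their two-state example.

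\runin{Literature} The model and the idea of resetting through a run of the lowest endowment state are due to LRW. They also derive an updating rule for their multipliers, and they observe in their Section~6 that measuring debt relative to the endowment of the young removes the current state from the policy function. Our state variable is a transformation of that measure; we adopt it at the outset and use none of their lemmas. We know of no other proof of their result and of no earlier notice of the exceptions.

Limited enforcement with infinitely lived agents is studied by \citet{TW} and \citet{Ko}, and \citet{FSTW} use regeneration to prove convergence in that setting. The use of multipliers to summarize past promises follows \citet{MM}, and \citet{MW} show how to select multipliers consistently when the value function is not differentiable. Lemma~\ref{lem:update} is an elementary instance of these ideas. The proof of Proposition~\ref{prop:div} is a comparison with the queueing recursion of \citet{Li}.

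\runin{Plan of Paper} Section~\ref{sec:model} describes the economy, and Section~\ref{sec:opt} derives the optimal policy. Section~\ref{sec:conv} states the convergence result and its converse. Section~\ref{sec:ex} gives the counterexample, and Section~\ref{sec:conc} concludes. Proofs are in the Appendix.

\section{The Model}\label{sec:model}

At each date $t=0,1,\ldots$, one young and one old agent divide a perishable endowment. The endowment share of the young, $s_t$, takes values in $\I=\{s(1)<\cdots<s(I)\}\subset(0,1)$, where $I\geq2$. The subscripts $1$ and $I$ refer to the lowest and highest states, and $s_0$ is given.

\begin{assumption}\label{a:iid}
The shares are i.i.d.\ with probabilities $\pi(s)>0$. Growth shocks to the aggregate endowment, if any, are i.i.d.\ and independent of the shares.
\end{assumption}

Utility is logarithmic. Agents discount at $\beta\in(0,1]$ and the planner at $\delta\in(0,1)$. A rule assigns to each history a consumption share $c_t$ for the young, leaving $1-c_t$ for the old. Define
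\[
z_t=\log\frac{s_t}{c_t},\qquad G_s(z)=\beta\log\frac{1-se^{-z}}{1-s}.
\]
We call $z_t$ the \emph{sacrifice} of the young, and $G_{s_t}(z_t)$ is the resulting discounted gain of the old. On $[0,\infty)$, the function $G_s$ is bounded, strictly increasing and strictly concave, with $G_s(0)=0$. Generation $t$ gains $U_t=\E_tG_{s_{t+1}}(z_{t+1})-z_t$ relative to autarky.

\begin{definition}
A rule is \emph{sustainable} if $z_t\geq0$ and $U_t\geq0$ after every history. It is \emph{optimal} if it maximizes $\delta^{-1}G_{s_0}(z_0)+\E\sum_{t\geq0}\delta^tU_t$ among the sustainable rules that meet a given target $\log(1-c_0)\geq\bar\omega_0$.
\end{definition}

This is LRW's problem. The aggregate endowment has canceled, and an optimal rule does not depend on growth shocks: by Jensen's inequality, averaging $z_t$ over growth histories preserves sustainability and strictly raises the objective unless it changes nothing. From now on, histories are histories of shares.

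\runin{Preliminaries} The first-best sacrifice, which maximizes $G_s(z)-\delta z$ over $z\geq0$, is $z_s^*=\max\{0,\log(s(\beta+\delta)/\delta)\}$. Let
\[
m_s(z)=\frac{G_s'(z)}{\delta}=\frac{\beta}{\delta}\,\frac{se^{-z}}{1-se^{-z}}.
\]
This ratio is strictly decreasing in $z$ and strictly increasing in $s$. For $z\geq0$, it exceeds one if and only if $z<z_s^*$, and it is below one if $z>z_s^*$. The remaining assumptions, numbered as in LRW, say that there are gains from transfers, that the first best has no transfer in the lowest state, and that the first best is not sustainable.

\begin{assumption}\label{a:gain}
$\beta\sum_r\pi(r)\,r/(1-r)>1$.
\end{assumption}
\begin{assumption}\label{a:low}
$s(1)\leq\delta/(\beta+\delta)$, that is, $z_1^*=0$.
\end{assumption}
\begin{assumption}\label{a:nofb}
$\sum_r\pi(r)G_r(z_r^*)<z_I^*$.
\end{assumption}

By Assumption~\ref{a:gain}, the bounded and strictly concave function $\bar G=\sum_r\pi(r)G_r$ has slope greater than one at zero. It therefore has a unique positive fixed point $\bar z$, and $\bar G(z)<z$ for $z>\bar z$. For a sustainable rule, the supremum $M$ of $z_t$ over all histories is finite and satisfies $M\leq\bar G(M)$, so $M\leq\bar z$.\footnote{The same argument shows that only autarky is sustainable if Assumption~\ref{a:gain} fails. LRW put the harmonic mean $\bar\gamma$ of the growth factors on the right-hand side of the assumption. Their version implies ours when $\bar\gamma\geq1$, and ours is necessary for their result in any case.} Conversely, any $z_0\in[0,\bar z]$ followed by $\bar z$ forever is sustainable.

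In LRW's notation, the promise to the old along the optimal path is $\omega=\log(1-se^{-z})$ and debt is $d=1-e^{-z}$. Thus $(s,z)$ is a relabeling of their state $(s,\omega)$, and $\bar z$ corresponds to the maximal promise $\omega_{\max}(s)$ and to the debt limit $d_{\max}$. The target is feasible when $\bar\omega_0\leq\omega_{\max}(s_0)$, which we assume.

\section{Optimal Sustainable Insurance}\label{sec:opt}

For $z\in[0,\bar z]$, let $V(z)$ be the maximum of $\E\sum_{t\geq0}\delta^tU_t$ over sustainable rules with $z_0=z$. By Assumption~\ref{a:iid}, it does not depend on $s_0$.

\begin{lemma}\label{lem:V}
The function $V$ is bounded, concave and upper semicontinuous, $V(z)+z$ is nonincreasing, and $V(0)>0$. Moreover,
\begin{equation}\label{P1}\tag{P1}
V(z)=\max_{y\in[0,\bar z]^I}\Big\{-z+\sum_r\pi(r)\big[G_r(y_r)+\delta V(y_r)\big]\ :\ \sum_r\pi(r)G_r(y_r)\geq z\Big\}.
\end{equation}
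The maximizer $b(z)=(b_r(z))_{r\in\I}$ is unique, and $b_r(\bar z)=\bar z$ for every $r$.
\end{lemma}

Every history has positive probability, so the optimal rule satisfies $z_{t+1}=b_{s_{t+1}}(z_t)$. To describe $b$, give the old a weight $\nu\geq1$ and drop the constraint:
\[
Y_r(\nu)=\operatorname*{arg\,max}_{y\in[0,\bar z]}\ \{\nu G_r(y)+\delta V(y)\},\qquad
Z(\nu)=\sum_r\pi(r)G_r(Y_r(\nu)),\qquad z^c=Z(1).
\]
The maximizer is unique by strict concavity. It is nondecreasing in $\nu$ and in $r$, because $\nu G_r'(y)$ is. Two further facts are immediate:
\begin{equation}\label{eq:Y}
\lim_{\nu\to\infty}Y_r(\nu)=\bar z,\qquad Y_r(1)\leq z_r^*.
\end{equation}
The first holds because $V$ is bounded. The second holds because $[G_r(y)-\delta y]+\delta[V(y)+y]$ is strictly decreasing beyond $z_r^*$. The optimal $z_0$ is the larger of $Y_{s_0}(1)$ and the least sacrifice that meets the target.

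\begin{definition}
A weight $\nu\geq1$ \emph{supports} $z$ if $z$ maximizes $V(y)+\nu y$ over $y\in[0,\bar z]$.
\end{definition}

Since $V(y)+y$ is concave and nonincreasing, the weights supporting any $z<\bar z$ form a nonempty compact interval. They are also ordered: if $\nu$ supports $z$ and $\nu'$ supports $z'>z$, then adding the two defining inequalities gives $\nu'\geq\nu$. The next lemma is the key step.

\begin{lemma}\label{lem:update}
Suppose that $\nu$ supports $z$. Then, for every $r$:
(i)~$b_r(z)=Y_r(\nu)$;
(ii)~$Z(\nu)=\max\{z,z^c\}$, and $z\geq z^c$ if $\nu>1$;
(iii)~$b_r(z)$ is supported by
\begin{equation}\label{eq:update}
\nu'=\max\{1,\ \nu\,m_r(b_r(z))\}.
\end{equation}
\end{lemma}

The weight $\nu$ is one plus the multiplier on the participation constraint of the young. It rises when the sacrifice is below its first-best level. When the sacrifice is above that level, the weight falls until it reaches one.

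\runin{Optimal Policy Functions} The dynamics can be read from equation~\eqref{eq:update}.

\begin{lemma}\label{lem:policy}
(i)~The policy $b_r(z)$ is continuous in $z$ and nondecreasing in $z$ and $r$. It equals $Y_r(1)$ for $z\leq z^c$, and $0<z^c<z_I^*$.
(ii)~There is a $\theta\in(0,1)$ such that, if $\nu$ supports $z$, $k\geq1$ and $\theta^{k-1}\nu\leq1$, then $k$ consecutive occurrences of state~$1$ take $z$ to $0$. If $z<\bar z$, then $b_r(z)<\bar z$ for every $r$.
(iii)~For $z<\bar z$, the difference $b_r(z)-z$ has the same sign as $z_r^*-z$.
(iv)~If $z<\min\{z_I^*,\bar z\}$, then $z<b_I(z)<\min\{z_I^*,\bar z\}$.
\end{lemma}

Part~(ii) is resetting. In state~$1$, every positive transfer exceeds the first best, so the weight shrinks geometrically until the past is forgotten. Part~(iv) is history dependence. During a run of state~$I$ starting from zero, the sacrifice rises in every period, so consumption depends on how long the run has lasted.

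\section{Convergence to the Invariant Distribution}\label{sec:conv}

Let $\X=\I\times[0,\bar z)$. By Lemma~\ref{lem:policy}(ii), $x_t=(s_t,z_t)$ is a Markov chain on $\X$. Its kernel $P$ moves $(s,z)$ to $(r,b_r(z))$ with probability $\pi(r)$. Since $Y_{s_0}(1)=b_{s_0}(0)<\bar z$, the optimal rule starts in $\X$ if and only if $\bar\omega_0<\omega_{\max}(s_0)$. Otherwise, $z_t=\bar z$ forever by Lemma~\ref{lem:V}.

Let $o=(s(1),0)$, and let $E$ be the set of states that can be reached from $o$. It contains every resetting point $(r,Y_r(1))$ and is LRW's ergodic set. Write $\varphi_x$ for the expected return time to $x$ and $\|\cdot\|$ for the total variation norm. By equations~\eqref{eq:Y} and~\eqref{eq:update}, when the weight is large, the expected change in its logarithm is close to
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_r\pi(r)\log m_r(\bar z)
=\log\frac{\beta}{\delta}+\sum_r\pi(r)\log\frac{r}{1-r}-\frac{1+\beta}{\beta}\,\bar z .
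\end{equation}
The second equality uses $\bar G(\bar z)=\bar z$.

\begin{proposition}\label{prop:conv}
Let Assumptions~\ref{a:iid}--\ref{a:nofb} hold, and suppose that $\Gamma<0$.
(i)~The chain has a unique invariant distribution $\phi$ on $\X$. There is a $\kappa<1$ and, for each $\hat z<\bar z$, a constant $A$ such that
\[
\|P^t(x,\cdot)-\phi\|\leq A\kappa^t\quad\text{for all $t$ and all $x\in\I\times[0,\hat z]$.}
\]
Moreover, $\phi(E)=1$ and $\phi(x)=\lim_tP^t(\cdot,x)=1/\varphi_x>0$ for each $x\in E$.
(ii)~For every initial distribution $\phi_0$ on $\X$, $\|\phi_0P^t-\phi\|\to0$, and the chain visits $o$ infinitely often with probability one.
(iii)~The set $E$ is countably infinite. In particular, $|E|>I$.
\end{proposition}

The three parts contain the three parts of LRW's Proposition~5. If the first-best debt is within the debt limit, that is, if $z_I^*\leq\bar z$, then $m_r(\bar z)\leq1$ for all $r$ and $m_1(\bar z)<1$. Hence, $\Gamma<0$ holds automatically in that case. In general, the condition cannot be dropped.

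\begin{proposition}\label{prop:div}
Let Assumptions~\ref{a:iid}--\ref{a:nofb} hold, and suppose that $\Gamma\geq0$. Then $z_t\to\bar z$ in probability from every initial state, and there is no invariant distribution on $\X$.
\end{proposition}

When $\Gamma\geq0$, the only invariant distribution on $\I\times[0,\bar z]$ is therefore carried by the $I$ points $(s,\bar z)$. It has no history dependence. A chain started in $\X$ never reaches these points, so strong convergence fails as well.

\begin{remark}\label{rem:M}
LRW appeal to Condition~M of \citet{SL}, which they verify by taking a single run length that resets every starting point. No such length exists. Each $b_r$ is continuous and fixes $\bar z$, so a chain started close enough to $\bar z$ stays near it for any prescribed number of periods. For the same reason, the bound in Proposition~\ref{prop:conv}(i) cannot be uniform over $\X$. Their argument does work on $\I\times[0,\hat z]$ when $z_I^*\leq\hat z<\bar z$. That set is invariant by Lemma~\ref{lem:policy}(i) and~(iii), it contains $E$, and a single $k$ resets all of it. On that set, $P^k(x,\{o\})\geq\pi(1)^k$, and no Lyapunov function is needed.
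\end{remark}

\section{Two-State Example}\label{sec:ex}

The following economy shows that both signs of $\Gamma$ are consistent with the assumptions.

\begin{example}\label{ex}
$\beta=1$, $s(1)=2/9$, $s(2)=5/6$, $\pi(1)=\pi(2)=1/2$ and $\delta\in[2/7,1/2]$, with no growth.
\end{example}

Assumption~\ref{a:gain} reads $\frac12(\frac27+5)>1$. Let $c^*=\delta/(1+\delta)\in[2/9,1/3]$. Assumption~\ref{a:low} is $c^*\geq2/9$. Assumption~\ref{a:nofb} is $\frac12\log(6(1-c^*))<\log(5/(6c^*))$, or $216(c^*)^2(1-c^*)<25$, and the left-hand side of this last inequality is at most $16$.

At $z=\log2$, the young consume $1/9$ in state~$1$ and $5/12$ in state~$2$. Hence $\bar G(\log2)=\frac12\log(\frac87\cdot\frac72)=\log2$, so $\bar z=\log2$, and
\[
m_1(\bar z)=\frac{1}{8\delta},\qquad m_2(\bar z)=\frac{5}{7\delta},\qquad
\Gamma=\frac12\log\frac{5}{56\,\delta^2}.
\]
For $2/7\leq\delta\leq\sqrt{5/56}\approx0.299$, we have $\Gamma\geq0$, and the conclusion of LRW's Proposition~5 is false. At $\delta=2/7$, for instance, state~$2$ multiplies the weight by at least $5/2$ and state~$1$ multiplies it by at least $7/16$, and the product of these factors is $35/32>1$. The failure is robust, since at $\delta=0.29$ all of the relevant inequalities are strict.

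For $\sqrt{5/56}<\delta\leq1/2$, Proposition~\ref{prop:conv} applies. Here $z_2^*>\bar z$, so by Lemma~\ref{lem:policy} a run of state~$2$ drives the sacrifice toward $\bar z$. The convergence result is then true although, by Remark~\ref{rem:M}, no single run length resets even the ergodic set.

\section{Conclusion}\label{sec:conc}

In terms of the sacrifice of the young, optimal intergenerational insurance is a one-dimensional concave problem, and its long-run behavior follows from the recursion~\eqref{eq:update}. From any promise below the maximum, the economy converges to a history-dependent invariant distribution with recurrent resetting exactly when $\Gamma<0$. Since $\bar z$ does not depend on $\delta$, equation~\eqref{eq:Gamma} makes this a lower bound on the patience of the planner. A natural next question is what replaces this bound when endowment shares are persistent.

\section*{Appendix (Proofs)}

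\begin{proof}[Proof of Lemma~\ref{lem:V}]
The sustainable rules form a compact convex subset of a product of copies of $[0,\bar z]$, on which $\E\sum_t\delta^tU_t$ is continuous and concave. Hence the maximum is attained, and $V$ is bounded, concave and upper semicontinuous. Lowering $z_0$ preserves sustainability and raises $U_0$ one for one, so $V(z)+z$ is nonincreasing. Separating $U_0$ from the continuations, which can be chosen independently for each $s_1=r$, gives~\eqref{P1}. The maximizer is unique because each $G_r$ is strictly concave. At $z=\bar z$, the only feasible choice is $y_r=\bar z$ for all $r$. Thus $V(\bar z)=\delta V(\bar z)=0$, and $V(0)\geq V(\bar z)+\bar z>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:update}]
For $y\in[0,\bar z]^I$, let $w(y)=\sum_r\pi(r)G_r(y_r)\in[0,\bar z]$ and $F(y)=\sum_r\pi(r)[\nu G_r(y_r)+\delta V(y_r)]$. Write $b=b(z)$. Then
\[
F(y)\ \leq\ V(w(y))+\nu w(y)\ \leq\ V(z)+\nu z\ =\ F(b)-(\nu-1)(w(b)-z)\ \leq\ F(b).
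\]
The four steps use, in order, that $y$ is feasible in~\eqref{P1} at $w(y)$, that $\nu$ supports $z$, that $b$ is optimal at $z$, and that $w(b)\geq z$. So $b$ maximizes $F$, which is~(i). Taking $y=b$ gives $(\nu-1)(w(b)-z)=0$, where $w(b)=Z(\nu)$. Hence $z=Z(\nu)\geq Z(1)=z^c$ if $\nu>1$, and $z\leq Z(\nu)=z^c$ if $\nu=1$. This is~(ii).

For~(iii), note that $b_r$ maximizes the concave function $\nu G_r+\delta V$. Replacing $G_r$ by its tangent at $b_r$ leaves the one-sided derivatives at $b_r$ unchanged, so $b_r$ also maximizes $V(y)+\nu m_r(b_r)y$. If $\nu m_r(b_r)\geq1$, we are done. Otherwise this function is strictly decreasing, so $b_r=0$, which is supported by $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:policy}]
(i) Monotonicity follows from $b_r(z)=Y_r(\nu)$, the ordering of weights, and $b_r(\bar z)=\bar z$. By Lemma~\ref{lem:update}, $\sum_r\pi(r)G_r(b_r(z))=\max\{z,z^c\}$. The sum is continuous and its terms are nondecreasing, so none of them can jump. For $z\leq z^c$, the unconstrained maximizer $(Y_r(1))_r$ is feasible in~\eqref{P1}, so it equals $b(z)$. If $z^c=0$, then $b(0)=0$ and $V(0)=\delta V(0)$, contradicting $V(0)>0$. Finally, $z^c\leq\sum_r\pi(r)G_r(z_r^*)<z_I^*$ by~\eqref{eq:Y} and Assumption~\ref{a:nofb}.

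(ii) Let $\theta=m_1(z^c)$, which is below one because $z^c>0=z_1^*$. Take $r=1$ in~\eqref{eq:update}. If $\nu'>1$, then $b_1(z)\geq z^c$ by Lemma~\ref{lem:update}(ii), so $\nu'\leq\theta\nu$. Thus $\nu'\leq\max\{1,\theta\nu\}$ in all cases. After $k-1$ occurrences of state~$1$ the weight is one, and the next occurrence gives the sacrifice $Y_1(1)\leq z_1^*=0$. Since $b_1(\bar z)=\bar z$, it follows that no weight supports $\bar z$. For $z<\bar z$, the point $b_r(z)$ is supported by Lemma~\ref{lem:update}(iii), so it differs from $\bar z$.

(iii) Let $y=b_r(z)$. Suppose that $y\leq z<z_r^*$, and let $\nu$ be the greatest weight supporting $z$. Then $m_r(y)>1$, so $y$ is supported by some $\nu'>\nu$. This contradicts the ordering of weights if $y<z$ and the choice of $\nu$ if $y=z$. Suppose next that $y\geq z>z_r^*$, and let $\nu$ be the least weight supporting $z$. Then $\nu>1$, because $Y_r(1)\leq z_r^*<y$. As $m_r(y)<1$, the point $y$ is supported by some $\nu'<\nu$, which gives the symmetric contradiction. The case $z=z_r^*$ follows by continuity if $z_r^*>0$, and from $b_r(0)=Y_r(1)=0$ if $z_r^*=0$.

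(iv) Let $\nu$ support $z$, and let $y=b_I(z)$. By~(ii) and~(iii), $z<y<\bar z$. If $y\geq z_I^*$, then $m_I(y)\leq1$, so $y$ is supported by some $\nu'\leq\nu$. Lemma~\ref{lem:update}(ii) then gives $y\leq Z(\nu')\leq Z(\nu)=\max\{z,z^c\}<z_I^*$, a contradiction.
\end{proof}

The next proof uses two standard results on Markov chains.

\runin{Harris's theorem \citep[Theorem~1.2]{HM}} Let $Q$ be a Markov kernel and $L\geq0$ a measurable function with $QL\leq\rho L+B$, where $\rho\in(0,1)$ and $B\geq0$. Suppose that there are $R>2B/(1-\rho)$, $\epsilon>0$ and a probability measure $\psi$ such that $Q(x,\cdot)\geq\epsilon\psi$ whenever $L(x)\leq R$. Then $Q$ has a unique invariant distribution $\phi$, and $\|Q^n(x,\cdot)-\phi\|\leq C(1+L(x))\eta^n$ for some $C<\infty$ and $\eta<1$.

\runin{Return times \citep[Theorem~1.7.7]{No}} An irreducible chain on a countable set with an invariant distribution $\phi$ is positive recurrent, and $\phi(x)=1/\varphi_x$.

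\begin{proof}[Proof of Proposition~\ref{prop:conv}]
(i) The function $\alpha\mapsto\sum_r\pi(r)m_r(\bar z)^\alpha$ has value one and derivative $\Gamma<0$ at zero. So, by~\eqref{eq:Y}, there are $\alpha>0$, $\rho\in(0,1)$ and $N$ such that $\sum_r\pi(r)m_r(Y_r(\nu))^\alpha\leq\rho$ for all $\nu\geq N$. Let $\nu(z)$ be the least weight supporting $z$, which is nondecreasing in $z$, and set $L(s,z)=\nu(z)^\alpha$. Lemma~\ref{lem:update} gives
\[
PL(s,z)\ \leq\ 1+\nu(z)^\alpha\sum_r\pi(r)\,m_r\big(Y_r(\nu(z))\big)^\alpha\ \leq\ \rho L(s,z)+K,
\]
where $K=1+(Nm_I(0))^\alpha$. Hence $P^kL\leq\rho L+K/(1-\rho)$ for every $k\geq1$. Fix $R>2K/(1-\rho)^2$ and then $k$ with $\theta^{k-1}R^{1/\alpha}\leq1$. By Lemma~\ref{lem:policy}(ii), $P^k(x,\{o\})\geq\pi(1)^k$ whenever $L(x)\leq R$. Harris's theorem therefore applies to $Q=P^k$. Its invariant distribution $\phi$ satisfies $\phi P=\phi$, because $\phi P$ is also invariant for $Q$, and any distribution invariant for $P$ is invariant for $Q$. The stated bound follows because $P$ does not increase total variation distance and $L$ is bounded on $\I\times[0,\hat z]$.

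The set $E$ is countable and closed under transitions. It is irreducible, since every state leads to $o$. As $P^t(o,E)=1$ for all $t$, we have $\phi(E)=1$, and the result on return times gives $\phi(x)=1/\varphi_x>0$ on $E$.

(ii) Convergence from $\phi_0$ follows from~(i) by dominated convergence. In particular, $\Pr(x_t\in E)\to1$, so the chain almost surely enters $E$, where it is recurrent.

(iii) By Lemma~\ref{lem:policy}(iv), a run of state~$I$ starting from $o$ visits infinitely many distinct points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:div}]
There is nothing to prove about $z_t$ if $z_0=\bar z$. Otherwise, let $\nu_0$ support $z_0$ and generate $\nu_t$ by~\eqref{eq:update}, so that $z_{t+1}=Y_{s_{t+1}}(\nu_t)$. The variables $\xi_t=\log m_{s_t}(\bar z)$, $t\geq1$, are i.i.d., bounded and nonconstant, with mean $\Gamma$. Since $m_r$ is decreasing, $\log\nu_{t+1}\geq\max\{0,\log\nu_t+\xi_{t+1}\}$. By induction,
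\[
\log\nu_t\ \geq\ \max_{0\leq j\leq t}\,(\xi_{j+1}+\cdots+\xi_t).
\]
Reversing the order of the $\xi$'s shows that the right-hand side has the same distribution as $\max_{0\leq j\leq t}(\xi_1+\cdots+\xi_j)$. A random walk with nonconstant steps of nonnegative mean is almost surely unbounded above \citep[Section~XII.2]{Fe}. Hence $\nu_t\to\infty$ in probability, and $z_t\to\bar z$ in probability by~\eqref{eq:Y}. Any invariant distribution must then give zero mass to $\I\times[0,\hat z]$ for every $\hat z<\bar z$, and therefore to $\X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Feller(1971)]{Fe}
Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.

\bibitem[Foss et~al.(2018)]{FSTW}
Foss, S., V. Shneer, J.~P. Thomas and T. Worrall (2018). ``Stochastic Stability of Monotone Economies in Regenerative Environments.'' \emph{Journal of Economic Theory} 173: 334--360.

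\bibitem[Hairer and Mattingly(2011)]{HM}
Hairer, M. and J.~C. Mattingly (2011). ``Yet Another Look at Harris' Ergodic Theorem for Markov Chains.'' In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, 109--117. Birkh\"auser. arXiv:0810.2777.

\bibitem[Kocherlakota(1996)]{Ko}
Kocherlakota, N.~R. (1996). ``Implications of Efficient Risk Sharing without Commitment.'' \emph{Review of Economic Studies} 63: 595--609.

\bibitem[Lancia, Russo and Worrall(2024)]{LRW}
Lancia, F., A. Russo and T. Worrall (2024). ``Intergenerational Insurance.'' \emph{Journal of Political Economy} 132: 3500--3544. Statement and section numbers refer to arXiv:2404.10090.

\bibitem[Lindley(1952)]{Li}
Lindley, D.~V. (1952). ``The Theory of Queues with a Single Server.'' \emph{Proceedings of the Cambridge Philosophical Society} 48: 277--289.

\bibitem[Marcet and Marimon(2019)]{MM}
Marcet, A. and R. Marimon (2019). ``Recursive Contracts.'' \emph{Econometrica} 87: 1589--1631.

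\bibitem[Marimon and Werner(2021)]{MW}
Marimon, R. and J. Werner (2021). ``The Envelope Theorem, Euler and Bellman Equations, without Differentiability.'' \emph{Journal of Economic Theory} 196.

\bibitem[Norris(1997)]{No}
Norris, J.~R. (1997). \emph{Markov Chains}. Cambridge University Press.

\bibitem[Stokey and Lucas(1989)]{SL}
Stokey, N.~L. and R.~E. Lucas, with E.~C. Prescott (1989). \emph{Recursive Methods in Economic Dynamics}. Harvard University Press.

\bibitem[Thomas and Worrall(1988)]{TW}
Thomas, J.~P. and T. Worrall (1988). ``Self-Enforcing Wage Contracts.'' \emph{Review of Economic Studies} 55: 541--554.

\end{thebibliography}
\end{document}
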